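\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Cx}{\mathrm{C}_x(S)}
\newcommand{\Mx}{\Mod_x(S)}
\newcommand{\C}{\mathrm{C}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}}
\newcommand{\case}[1]{\medskip\noindent\emph{Case #1.}}
\newenvironment{named}[1]{\bigskip\noindent\textbf{#1. }\itshape}{\par\bigskip}

\begin{document}

\title{\bf The Automorphism Group of the Complex of Homologous Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many complexes built from the curves on a surface have no symmetries other than those coming from homeomorphisms. Ivanov proved this for the complex of curves \cite{iv}. It also holds for the pants complex \cite{ma}, the complex of nonseparating curves \cite{ir}, and the complex of separating curves \cite{bm1,ki}. Ivanov's metaconjecture predicts such rigidity for every sufficiently rich object attached to a surface \cite{iv2}, and Brendle--Margalit confirmed it for a large class of complexes on which the whole mapping class group acts \cite{bm2}. Here we prove rigidity for the complex of homologous curves, which is preserved only by a subgroup of infinite index.

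Let $S$ be a closed, connected, oriented surface of genus $g$, and let $x\in H_1(S;\mathbb Z)$ be primitive. We write $\Mod(S)$ for the extended mapping class group, and $\Mx$ for the subgroup of elements sending $x$ to $\pm x$.

The complex of homologous curves $\Cx$ is the subcomplex of the complex of curves spanned by the curves that represent $\pm x$. Putman introduced it and proved that it is connected for $g\geq 3$ \cite{pu}. It has become a basic tool in the study of the Torelli group. Hatcher--Margalit used it to obtain generators for that group \cite{hm}. Minahan proved that it is $(g-3)$-acyclic (see \cite{ga2}), and this underlies recent finiteness theorems for the homology of the Torelli group \cite{ga1}. Its geometry was studied by Irmer \cite{irm}. To our knowledge, its automorphism group has not been determined for any $g\ge 3$.

\begin{named}{Main Theorem}
If $g\geq 3$, the action of $\Mx$ on $\Cx$ gives an isomorphism
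\[ \Aut\Cx\cong\Mx. \]
\end{named}

The bound on the genus is sharp (Section~\ref{small}). The theorem also leads to a general statement about the Torelli group. For a set $X$ of curves, let $\C(X)$ be the subcomplex it spans. Call an edge \emph{degenerate} if one of its curves bounds a one-holed torus containing the other.

\begin{named}{Theorem on Invariant Complexes}
Let $g\geq 5$, and let $X$ and $Y$ be sets of curves invariant under the Torelli group. Suppose that $X$ contains a nonseparating curve and that any two curves of $X$ are joined by a path of nondegenerate edges in $\C(X)$. Then every isomorphism $\C(X)\to\C(Y)$ is induced by a unique element of $\Mod(S)$.

In particular, for a nonempty Torelli-invariant set $X$ of nonseparating curves, every automorphism of $\C(X)$ comes from $\Mod(S)$ if and only if $\C(X)$ is connected.
\end{named}

The theorem of \cite{bm2} does not apply to $\Cx$, since it requires an action of all of $\Mod(S)$. The closest result for a subgroup of infinite index is the rigidity of the disk complex, due to Korkmaz--Schleimer \cite{ks}, whose proof uses separating disks. In $\Cx$ there are no separating curves, no two curves cross exactly once, and a simplex has at most $g-1$ vertices.

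The proof recovers the missing curves in two stages. In Section~\ref{splittings} we find, inside $\Cx$, the pairs of disjoint curves whose homology classes add up to $x$. In Section~\ref{local} we use these pairs to find the individual nonseparating curves disjoint from a given vertex. Irmak's theorem \cite{ir} then produces one homeomorphism for each vertex, and Section~\ref{global} shows that these can be chosen to agree. Section~\ref{torelli} treats invariant complexes.

Three of our techniques have precedents. Subsurfaces are detected by maximal joins, as in \cite{bm2}. A curve is encoded by an equivalence class of marked configurations, as with the marked Farey graphs of \cite{ma} and the sharing pairs of \cite{bm1}. The two kinds of pencils in Section~\ref{splittings} are analogous to the two kinds of maximal cliques in Chow's theorem on Grassmannians \cite{ch}.

\section{The Complexes}\label{complexes}

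\paragraph{Curves and Filling.} A \emph{curve} in a surface is an isotopy class of essential, nonperipheral simple closed curves. Curves are kept in minimal position, and subsurfaces are considered up to isotopy. Two curves \emph{cross} if their geometric intersection number is positive. The \emph{crossing graph} of a set of curves has an edge for each pair that crosses. We write $T_c$ for the Dehn twist about $c$, and we refer to \cite{fm} for standard facts about surfaces.

A set of curves \emph{fills} a connected surface $Z$ if every curve and every essential arc in $Z$ crosses one of them. The image of a curve under a high power of a pseudo-Anosov map crosses any prescribed finite set of curves and essential arcs. Hence a nonempty set of curves in $Z$ that is invariant under the mapping classes fixing $\partial Z$ fills $Z$ and has connected crossing graph. We use this repeatedly.

\paragraph{Complex of Homologous Curves.} Unless another complex is specified, a \emph{vertex} is a vertex of $\Cx$. We orient each vertex so that it represents $x$. Using the orientation of $S$, every oriented curve has an upper side and a lower side. For a set $Y$ of vertices, $Y^\perp$ is the set of vertices adjacent to every member of $Y$.

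\paragraph{Cuts.} Cutting $S$ along a vertex $c$ gives a surface $F=F_c$ of genus $g-1$. Let $\partial_0$ and $\partial_1$ be the boundary components coming from the upper and lower sides of $c$. A \emph{cut} is a multicurve $\lambda$ in $F$ whose complement has exactly two components, $F^-(\lambda)\supset\partial_0$ and $F^+(\lambda)\supset\partial_1$, each curve of $\lambda$ being adjacent to both. An \emph{$n$-cut} is a cut with $n$ curves. The $1$-cuts are the vertices adjacent to $c$.

The \emph{level} of $\lambda$ is the genus of $F^-(\lambda)$, and its \emph{rank} is $-\chi(F^-(\lambda))$. Thus an $n$-cut of level $k$ has rank $2k+n-1$. Write $\lambda\le\lambda'$ if $F^-(\lambda)\subset F^-(\lambda')$. In that case, after replacing common curves by parallel copies, each component of the region between the two cuts meets both of them. It follows that $\lambda<\lambda'$ forces a strict increase in rank.

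Two cuts with a common upper bound have a least upper bound. To construct it, take the union of their lower parts, add every complementary component that misses $\partial_1$, and take the frontier. This gives the following.

\medskip\noindent\textbf{Rank Rule.} \emph{If two distinct cuts of rank $r$ lie below a cut $\tau$ of rank $r+1$, then $\tau$ is their least upper bound. Likewise, if two distinct cuts of rank $r+1$ lie above a cut $\tau$ of rank $r$, then $\tau$ is their greatest lower bound.}

\paragraph{Splittings.} A \emph{splitting} is a pair $\mu=\{p,q\}$ of disjoint curves with connected complement that can be oriented so that $[p]+[q]=x$. These orientations are unique. Let $V(\mu)$ be the set of vertices disjoint from $\mu$.

In the surface obtained by cutting along $\mu$, the members of $V(\mu)$ are exactly the curves separating the upper copies of $p$ and $q$ from the lower copies. They fill this surface, so $V(\mu)$ determines $\mu$. The splittings with $c\in V(\mu)$ are exactly the $2$-cuts of $F_c$.

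\paragraph{Complexes of Arcs.} Let $\Sigma$ be a compact, connected, oriented surface of genus $k$. Let $\Delta_0,\Delta_1\subset\partial\Sigma$ be disjoint nonempty finite sets, together meeting $r$ boundary components. Consider the complex whose simplices are systems of arcs from $\Delta_0$ to $\Delta_1$ with disjoint interiors and connected complement. Harer's theorem says that this complex is $(2k+r-3)$-connected; see \cite[Theorem 1.4]{ha} and \cite[Theorem 4.8]{wa}. We need only that it is connected when $k\geq1$.

Suppose that $k\geq 1$ and that $\delta$ is one of at least two boundary components of $\Sigma$. A \emph{pair of pants at $\delta$} is a regular neighborhood of $\delta\cup a$, where $a$ is a nonseparating arc with both ends on $\delta$. A \emph{handle at $\delta$} is a two-holed torus in $\Sigma$ having $\delta$ as a boundary component.

\medskip\noindent\textbf{Handle Rule.} \emph{The graph whose vertices are the pairs of pants and the handles at $\delta$, with edges given by inclusion, is connected.}

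\medskip
Every handle at $\delta$ contains a pair of pants at $\delta$. So by Harer's theorem it is enough to connect the pants given by disjoint arcs $a,a'$ with connected complement. Slide their four endpoints apart. If the endpoints alternate along $\delta$, a neighborhood of $\delta\cup a\cup a'$ is a handle containing both pants. Otherwise, one of the four subarcs of $\delta$ joins the ends of $a$ and another joins the ends of $a'$. Connect these two subarcs by an arc $a''$ in the complement of $a\cup a'$. The ends of $a''$ alternate with those of $a$ and with those of $a'$, so the first case applies twice.

\paragraph{Complex of Nonseparating Curves.} Let $Z$ be a compact, connected, orientable surface of genus at least $2$ with nonempty boundary. Irmak's theorem \cite[Theorem 1.2]{ir} says that every automorphism of the complex of nonseparating curves of $Z$ is induced by a homeomorphism, unique up to isotopy. Isotopies here may move the boundary.

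We also need uniqueness for a two-holed torus. By the Alexander method, a homeomorphism of that surface which preserves each boundary component and each nonseparating curve is isotopic to the identity.

\section{Surfaces of Small Genus}\label{small}

\paragraph{Genus Two.} Here no two distinct vertices are disjoint, so $\Cx$ is an infinite discrete set. Its automorphism group is uncountable, and the conclusion of the Main Theorem fails.

\paragraph{Genus Three.} Now $\Cx$ is a graph. The link of a vertex is discrete, so any information about the surface has to come from cycles.

Write $S$ as two four-holed spheres glued along their boundaries, in such a way that $x$ is the sum of the classes of two boundary curves of the first sphere. Each sphere contains infinitely many curves separating these two boundary curves from the other two. All of these are vertices, and together they span a complete bipartite subgraph of $\Cx$. The two halves of this subgraph are the simplest examples of the \emph{lines} defined next.

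\section{Proof that $\Aut\Cx$ Acts on Splittings}\label{splittings}

From now on $g\geq 3$.

Suppose that a multicurve divides $S$ into connected subsurfaces $A$ and $B$, each of its curves being adjacent to both. Suppose also that both subsurfaces contain vertices. A vertex in $A$ must separate $A$, since otherwise some curve in $A$ would cross it once and miss a vertex in $B$. The only homological relation in $S$ among the components of $\partial A$ is that their sum is zero. Hence all vertices in $A$ induce the same partition of $\partial A$ into a \emph{bottom} and a \emph{top}. Conversely, every curve of $A$ inducing this partition is a vertex. The same holds in $B$, with the two parts exchanged.

Call $A$ a \emph{slab} if its bottom and top each have at least two curves. Equivalently, no component of $\partial A$ is a vertex. Write $V(A)$ for the set of vertices in $A$. A \emph{line} is a set $V(A)$ for which the slab $A$ is a four-holed sphere.

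The bottom and top of a line are splittings, and together they determine the line. Two distinct vertices of a line fill its slab, so distinct lines share at most one vertex. If $\ell$ is a line and $c\in\ell^\perp$, then the bottom and top of $\ell$ are $2$-cuts $\mu<\nu$ of $F_c$. Their ranks differ by two, and $\ell$ is the set of $1$-cuts between them.

\paragraph{Lines.} \emph{Automorphisms of $\Cx$ take lines to lines.}

Consider pairs $(Y,Z)$ of sets of vertices such that $Z=Y^\perp$, $Y=Z^\perp$, and each set has at least two elements and connected crossing graph. If $A$ is a slab with complement $B$, then $V(A)$ fills $A$ and $V(B)$ fills $B$, so $(V(A),V(B))$ is such a pair.

Conversely, given such a pair, $Y$ and $Z$ fill disjoint connected subsurfaces $A_0$ and $B_0$. Let $B$ be the complementary component of $A_0$ that contains $B_0$, and let $A$ be the complement of $B$. Both are connected. If a component of $\partial A$ were a vertex, it would belong to $Y^\perp=Z$ and cross no member of $Z$, which is impossible. So $A$ is a slab, and it follows that $Y=V(A)$ and $Z=V(B)$.

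It remains to see that the lines are the minimal sets of the form $V(A)$. Let $u$ be a vertex in a slab $A$. In $A$, choose one pair of pants joining $u$ to a bottom curve and another joining $u$ to a top curve. Their union has connected complement in $S$, because $A$ has a second bottom curve and a second top curve. Thus $V(A)$ contains a line. On the other hand, $V(A')\subset V(A)$ implies $A'\subset A$, and a four-holed sphere contains no smaller slab.

\paragraph{Corners.} \emph{We give a condition in $\Cx$ which forces two lines to have the same bottom or the same top.}

Say that distinct lines $\ell$ and $\ell'$ form a \emph{corner} if the following hold:
\begin{itemize}
\item they share a vertex $d$;
\item some line $\ell''$ contains a vertex $e\in\ell\setminus\{d\}$ and a vertex $e'\in\ell'\setminus\{d\}$;
\item there is a vertex $c\in(\ell\cup\ell'\cup\ell'')^\perp$.
\end{itemize}
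Note that $d\notin\ell''$, since otherwise $\ell=\ell''=\ell'$.

Let $\mu,\mu',\mu''$ be the bottoms and $\nu,\nu',\nu''$ the tops of the three lines, viewed as cuts of $F_c$. We have $\mu<e<\nu''$ and $\mu'<e'<\nu''$. If $\mu\neq\mu'$, the Rank Rule says that $d$ is their least upper bound, so $d<\nu''$. In the same way, $\nu\neq\nu'$ implies $\mu''<d$. These two inequalities together would give $d\in\ell''$. Therefore $\mu=\mu'$ or $\nu=\nu'$.

\paragraph{Pencils.} \emph{A pencil is the set of all lines with a given bottom, or of all lines with a given top. Automorphisms of $\Cx$ take pencils to pencils.}

Let $\Gamma$ be the graph whose vertices are lines and whose edges are corners. Each edge lies in exactly one pencil. If $\ell_1,\ell_2$ share a bottom and $\ell_2,\ell_3$ share a top, with the three lines distinct, then $\ell_1$ and $\ell_3$ share neither. So each triangle of $\Gamma$ lies in a single pencil.

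Call two triangles \emph{equivalent} if they are joined by a sequence of triangles in which consecutive ones share an edge. The lines appearing in one equivalence class all lie in one pencil. We will show that every pencil is the set of lines appearing in some class. Since no pencil contains another, the pencils are then the maximal sets of this form, which proves the claim.

By symmetry it is enough to treat the pencil with bottom $\mu=\{p,q\}$. Cut $S$ along $\mu$, and collapse the upper copies of $p$ and $q$ to points $b_0$ and $b_1$. The resulting surface $\Sigma$ has genus $g-2\geq1$ and two boundary components. Let $\widehat\Sigma$ be obtained by capping these. Let $\mathcal B$ be the complex of systems of arcs from $b_0$ to $b_1$ in $\Sigma$ with connected complement.

\step{1} \emph{Each $2$-simplex of $\mathcal B$ gives a triangle of $\Gamma$.}

The boundary of a neighborhood of an arc $\alpha$ is a vertex $d(\alpha)$ of $\Cx$. A neighborhood of an edge $\{\alpha,\beta\}$ of $\mathcal B$ corresponds to a four-holed sphere slab with bottom $\mu$. Its line $\ell(\alpha,\beta)$ contains the distinct vertices $d(\alpha)$ and $d(\beta)$. Every line with bottom $\mu$ arises in this way.

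Let $\{\alpha,\beta,\gamma\}$ be a $2$-simplex. The three loops formed by pairs of these arcs have distinct classes in $H_1(\widehat\Sigma;\mathbb Z/2)$, so the three lines are distinct. The two boundary components of $\Sigma$ can be joined by an arc missing $\alpha\cup\beta\cup\gamma$. The curve surrounding this arc and both boundary components is a vertex adjacent to all three lines. Hence any two of the lines form a corner.

\step{2} \emph{Two $2$-simplices $\{\alpha,\beta,\gamma\}$ and $\{\alpha,\beta,\gamma'\}$ give equivalent triangles if $\{\gamma,\gamma'\}$ is an edge of $\mathcal B$.}

Each of the three loops in $\alpha\cup\gamma\cup\gamma'$ is nonzero in $H_1(\widehat\Sigma;\mathbb Z/2)$. So this graph does not separate, and $\{\alpha,\gamma,\gamma'\}$ is a $2$-simplex. By Step 1, the lines $\ell(\alpha,\beta)$, $\ell(\alpha,\gamma)$ and $\ell(\alpha,\gamma')$ form a triangle of $\Gamma$. It shares an edge with each of the two given triangles.

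\step{3} \emph{All $2$-simplices containing a given edge $\{\alpha,\beta\}$ give equivalent triangles.}

Cut $\Sigma$ along $\alpha\cup\beta$. The result has genus $g-3$ and two new boundary components $r$ and $s$, each carrying a copy of $b_0$ and a copy of $b_1$. If $g\geq4$, the link of $\{\alpha,\beta\}$ is connected by Harer's theorem, and Step 2 applies.

If $g=3$, the cut surface is planar, and the link consists of the arcs from $b_0$ to $b_1$ that join $r$ to $s$. They are of two kinds, according to whether the end at $b_0$ lies on $r$ or on $s$. Let $\gamma$ and $\gamma'$ be distinct arcs of the link with disjoint interiors.

If they are of different kinds, the loop $\gamma\cup\gamma'$ crosses the loop $\alpha\cup\beta$ at $b_0$ and at $b_1$ with the same sign. It is therefore nonseparating, and $\{\gamma,\gamma'\}$ is an edge of $\mathcal B$.

If they are of the same kind, they divide the planar surface into two regions, and each of $r$ and $s$ borders just one region. If $r$ and $s$ border different regions, these are joined upon regluing, and again $\{\gamma,\gamma'\}$ is an edge. If they border the same region, that region contains an arc of the other kind, which spans an edge with each of $\gamma$ and $\gamma'$.

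By Step 2, then, disjoint arcs of the link give equivalent triangles. Each arc of the link is disjoint from an arc of the other kind. Finally, suppose that $\gamma$ and $\gamma'$ are of the same kind and cross. Follow $\gamma$ from $b_0$ until it first meets $\gamma'$, and then follow $\gamma'$ to $b_1$. The new arc is of the same kind, can be made disjoint from $\gamma'$, and crosses $\gamma$ fewer times than $\gamma'$ does. Induction on the number of crossings completes this step.

\step{4} \emph{All $2$-simplices of $\mathcal B$ give equivalent triangles.}

Harer's theorem, applied before collapsing $p$ and $q$, shows that $\mathcal B$ is connected. Applied to $\Sigma$ cut along one arc, which still has genus $g-2$, it shows that the link of each vertex of $\mathcal B$ is connected. These links are infinite. Hence every edge lies in a $2$-simplex, and any two $2$-simplices are joined by a sequence in which consecutive ones share an edge. By Step 3 their triangles all belong to one class. By Step 1 this class involves every line of the pencil.

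\paragraph{The Action on Splittings.} \emph{Each automorphism $\phi$ of $\Cx$ induces a permutation of the splittings, defined by $V(\phi(\mu))=\phi(V(\mu))$. It carries the two pencils of $\mu$ to the two pencils of $\phi(\mu)$.}

It suffices to show that $V(\mu)$ is the union of the sets $\ell\cup\ell^\perp$, as $\ell$ ranges over either pencil of $\mu$. Each of these sets lies in $V(\mu)$. For the other inclusion, consider the pencil with bottom $\mu$ and let $u\in V(\mu)$. If the part of $\Sigma$ cut off by $u$ and containing $b_0,b_1$ is a disk, then $u=d(\alpha)$ for some $\alpha$, and $u$ lies on a line $\ell(\alpha,\beta)$. Otherwise that part has positive genus and contains an edge $\{\alpha,\beta\}$ of $\mathcal B$, and then $u\in\ell(\alpha,\beta)^\perp$.

When $\phi$ is a mapping class, this permutation is its usual action on splittings.

\section{Proof that Automorphisms Are Locally Geometric}\label{local}

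Let $\phi\in\Aut\Cx$ and let $c$ be a vertex. Define $G(c)$ to be the set of elements of $\Mx$ that agree with $\phi$ on $c$, on every vertex adjacent to $c$, and on every splitting disjoint from $c$. In this section we prove that $G(c)$ is nonempty.

We are free to compose $\phi$ with elements of $\Mx$, so we may assume that $\phi(c)=c$. Then $\phi$ permutes the $1$-cuts and the $2$-cuts of $F=F_c$.

\paragraph{Levels.} \emph{We may assume that $\phi$ preserves the levels of $2$-cuts.}

Form a directed graph on the $2$-cuts, with an edge from the bottom to the top of each line $\ell$ such that $c\in\ell^\perp$. Each edge raises the level by one. Every $2$-cut of positive level has an incoming edge: join its two curves by a pair of pants in its lower part to obtain a $1$-cut $u$, and then take a pair of pants at $u$ in $F^-(u)$.

The $2$-cuts of level $0$ are the frontiers of the pairs of pants at $\partial_0$. Suppose that two of these pants lie in a common handle with frontier $u$. Then both cuts have an edge to the cut given by any pair of pants at $u$ in $F^+(u)$. So the graph is connected, by the Handle Rule.

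Two edges at a $2$-cut $\mu$ are both incoming or both outgoing exactly when they lie in the same pencil of $\mu$. Hence $\phi$ preserves the directions of all edges or reverses them all. In the second case, compose $\phi$ with a mapping class that preserves $c$ and exchanges its sides. Once directions are preserved, so are levels.

\paragraph{Order.} \emph{Let $\mu$ be a $2$-cut of level $0$, and let $\lambda$ be another $1$-cut or $2$-cut. Then $\mu<\lambda$ if and only if $\phi(\mu)<\phi(\lambda)$.}

For a $1$-cut, $\mu<\lambda$ means that $\lambda\in V(\mu)$. For a $2$-cut, we claim that $\mu<\lambda$ if and only if some member of $V(\mu)\cap V(\lambda)$ crosses $c$.

If $\mu<\lambda$, glue $F^-(\mu)$ to $F^+(\lambda)$ along $c$. The curve $c$ is nonperipheral in the resulting surface, and its image under a suitable Dehn twist there is the required vertex. Conversely, such a vertex contains an essential arc of $F$ starting on $\partial_0$. The arc misses $\mu$ and $\lambda$, so it lies in both of their lower parts and returns to $\partial_0$. Since $F^-(\mu)$ is a pair of pants, it is a neighborhood of the union of $\partial_0$ and this arc. Hence $\mu<\lambda$.

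\paragraph{Cuts of Rank Two.} \emph{The map $\phi$ extends to the cuts of rank $2$, preserving their order relations with the $2$-cuts of levels $0$ and $1$.}

A cut $\tau$ of rank $2$ is a $1$-cut of level $1$ or a $3$-cut of level $0$. Let $L(\tau)$ be the set of $2$-cuts of level $0$ below it, and $U(\tau)$ the set of $2$-cuts of level $1$ above it. Both sets are infinite, and their members have ranks $1$ and $3$ respectively.

Consider pairs $(L,U)$, consisting of at least two $2$-cuts of level $0$ and at least two of level $1$, which are maximal subject to every member of $L$ lying below every member of $U$. By the Rank Rule, $(L(\tau),U(\tau))$ is such a pair and determines $\tau$. Conversely, given such a pair, let $\tau$ be the least upper bound of two members of $L$. It lies below two distinct cuts of rank $3$, so it has rank $2$. The Rank Rule and maximality give $(L,U)=(L(\tau),U(\tau))$. Since $\phi$ permutes these pairs, the claim follows.

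\paragraph{Marked Flags.} \emph{We describe configurations, preserved by $\phi$, each of which singles out one curve of $F$.}

Let $\mu<\nu$ be $2$-cuts of levels $0$ and $1$. The region between them has Euler characteristic $-2$, and each of its components meets both cuts. If it is connected, it is a four-holed sphere, and $\mu$ and $\nu$ are the bottom and top of a line. Otherwise it consists of an annulus and a two-holed torus.

A \emph{flag} is a chain $\mu<\tau<\nu$ of cuts, with $\mu$ and $\nu$ as above, in which $\mu$ and $\nu$ are not the bottom and top of a line. By the preceding paragraphs, $\phi$ permutes the flags. Every flag has the form
\[ \mu=\{p,q\},\qquad \tau=\{p,q_1,q_2\},\qquad \nu=\{p,q'\}, \]
where $q$ and $q'$ bound a two-holed torus which $q_1\cup q_2$ divides into two pairs of pants.

The \emph{mark} of the flag is the nonseparating curve $p$, oriented as a member of the splitting $\mu$. Any two of the three cuts determine the mark. Call two flags \emph{equivalent} if they are joined by a sequence of flags in which one cut changes at a time. Equivalent flags have the same mark.

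\paragraph{The Mark Is Well-Defined.} \emph{Every oriented nonseparating curve of $F$ is the mark of exactly one equivalence class of flags.}

Cut $F$ along the curve $p$. The resulting surface has genus $g-2\geq1$ and boundary components $\partial_0$, $\partial_1$, $p^-$ and $p^+$, where $p^-$ is the lower side of $p$. In a flag with mark $p$, the curves $q$ and $q'$ separate $\partial_0\cup p^-$ from $\partial_1\cup p^+$. They cut off genus $0$ and genus $1$, respectively, on the side of $\partial_0$. Every disjoint pair of such curves extends to a flag, so flags with mark $p$ exist.

For fixed $q$, a flag amounts to a pair of pants at $q$ together with a handle at $q$ containing it, both lying above $q$. By the Handle Rule, all flags with the same $q$ are equivalent. The Handle Rule applied below $q'$ shows that all flags with the same $q'$ are equivalent.

Each choice of $q$ is the frontier of a neighborhood of $\partial_0\cup p^-\cup a$, for an arc $a$ from $\partial_0$ to $p^-$. By Harer's theorem, it suffices to compare two choices given by disjoint arcs $a,a'$ with connected complement. A neighborhood of $\partial_0\cup p^-\cup a\cup a'$ is a four-holed sphere with two frontier curves. Join these by a band in the complement. The new frontier is a curve $q'$ lying above both choices of $q$, which completes the argument.

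It follows that $\phi$ induces a permutation $\phi_*$ of the oriented nonseparating curves of $F$.

\paragraph{$\phi_*$ Is an Automorphism.} \emph{The permutation $\phi_*$ descends to an automorphism of the complex of nonseparating curves of $F$.}

Call two curves \emph{independent} if they are distinct and disjoint and their union does not separate $F$. Any two curves of a $3$-cut are independent. Conversely, two independent curves, with any orientations, belong to a $3$-cut of level $0$: add the frontier of a four-holed sphere containing $\partial_0$ and their two lower sides. Moreover, each curve of such a cut $\tau$ is the mark of a flag through $\tau$, obtained by joining the other two curves by one pair of pants below $\tau$ and one above it.

So two distinct oriented curves are independent exactly when they mark flags with the same middle cut. Hence $\phi_*$ and its inverse preserve independence.

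The curves independent of $p$ fill the complement of $p$. Therefore two oriented curves are independent of the same curves exactly when they agree up to orientation, and $\phi_*$ descends to unoriented curves.

It remains to express disjointness in terms of independence. For distinct nonseparating curves $p$ and $p'$, let $D(p,p')$ be the set of nonseparating curves that are independent of every curve independent of both $p$ and $p'$. Suppose that $p$ and $p'$ are not independent. We claim that they are disjoint if and only if
\[ D(p,r)\text{ is finite for every } r\in D(p,p')\setminus\{p,p'\}. \tag{$*$} \]

\case{1} \emph{The curves cross.} Then $D(p,p')$ contains the infinitely many curves $T_{p'}^k(p)$ with $k\neq0$, all of which cross $p$. For each such curve $r$, the same reasoning shows that $D(p,r)$ is infinite. So $(*)$ fails.

\case{2} \emph{The curves are disjoint.} They divide $F$ into two components, whose genera add up to $g-2\geq1$. A component of positive genus is filled by its nonseparating curves, and these are independent of both $p$ and $p'$. Hence any $r\in D(p,p')\setminus\{p,p'\}$ lies in a planar component.

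If there is no planar component, or if it is a pair of pants, then $D(p,p')=\{p,p'\}$ and $(*)$ holds. Otherwise the planar component has boundary $p\cup p'\cup\partial_0\cup\partial_1$. Since $r$ does not separate $F$, it separates $p$ from $p'$ in this component. So $p$, $r$ and one $\partial_i$ bound a pair of pants, and $D(p,r)$ is finite by what was just shown. Thus $(*)$ holds again.

\paragraph{The Homeomorphism.} \emph{The set $G(c)$ is nonempty.}

Since $F$ has genus at least $2$, Irmak's theorem gives a homeomorphism of $F$ inducing $\phi_*$. After an isotopy near the boundary it respects the gluing of $\partial_0$ to $\partial_1$, and so gives an element $f\in\Mx$ fixing $c$.

Each curve of a $2$-cut $\mu$ of level $0$ marks a flag beginning with $\mu$. Therefore $f(\mu)=\phi(\mu)$. In particular, $f$ preserves $\partial_0$ and hence the order on cuts.

Let $\lambda$ be any other $1$-cut or $2$-cut. Then $F^-(\lambda)$ has positive genus, and it is filled by the curves of the $2$-cuts of level $0$ below $\lambda$. So these cuts determine $\lambda$. By the paragraph on order, $f(\lambda)=\phi(\lambda)$. Thus $f\in G(c)$.

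\section{Proof of $\Aut\Cx\cong\Mx$}\label{global}

Let $\phi$ be any automorphism of $\Cx$.

\paragraph{Vertices and Edges.} \emph{Each set $G(c)$ is a left coset of $\langle T_c\rangle$. For each edge $\{c,d\}$, the intersection $G(c)\cap G(d)$ has exactly one element, denoted $f_{cd}$.}

Let $Z$ be $F_c$ or one of the two sides of $c\cup d$. It has positive genus and two boundary components. Every nonseparating curve of $Z$ is the common curve of two distinct splittings in $Z$. So a mapping class that fixes all splittings in $Z$ fixes all nonseparating curves of $Z$.

Two elements of $G(c)$ therefore differ by a mapping class that is trivial on $F_c$, by the uniqueness in Irmak's theorem. Such a class is a power of $T_c$. This proves the first statement.

Now take $f\in G(c)$ and $f'\in G(d)$. Then $f^{-1}f'$ fixes $c$, $d$, and every splitting disjoint from both. It preserves each side of $c\cup d$, and it is trivial on each side by the uniqueness statements of Section~\ref{complexes}. Hence $f^{-1}f'=T_c^aT_d^b$ for some integers $a$ and $b$, and
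\[ fT_c^a=f'T_d^{-b}\in G(c)\cap G(d). \]
This element is unique because $\langle T_c\rangle\cap\langle T_d\rangle$ is trivial.

\paragraph{Independence of the Edge.} \emph{The element $f_{cd}$ is the same for all edges.}

Since $\Cx$ is connected \cite{pu,hm}, it is enough to fix $c$ and vary $d$. Suppose that two neighbors $d,d'$ of $c$ have a common neighbor $c'$ which crosses $c$. Then $f_{cd}$ and $f_{cd'}$ differ by a power of $T_c$, and both send $c'$ to $\phi(c')$. So they are equal.

Such a vertex $c'$ exists in each of the following situations.
\begin{enumerate}
\item The vertices $d$ and $d'$ are adjacent. The side of $d\cup d'$ containing $c$ is then filled by vertices.
\item The vertices $d$ and $d'$ lie on a line $\ell$ with $c\in\ell^\perp$. The set $\ell^\perp$ is then infinite with connected crossing graph.
\end{enumerate}

Every $1$-cut of $F_c$ is equal or adjacent to one of level $1$. By (1), we may therefore assume that $d$ and $d'$ are frontiers of handles at $\partial_0$. By the Handle Rule, we may further assume that they lie above a common $2$-cut $\mu=\{p,q\}$ of level $0$.

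Each of $d$ and $d'$ is now given by an arc from $p$ to $q$ in $F^+(\mu)$, a surface of genus $g-2\geq1$. By Harer's theorem, we may assume that the two arcs are disjoint and have connected complement. Then $d$ and $d'$ lie on a line with bottom $\mu$ whose slab misses $c$, and (2) applies.

\paragraph{The Isomorphism.} We show that the homomorphism $\Mx\to\Aut\Cx$ is bijective.

\medskip\noindent\emph{Surjectivity.} The common value of the elements $f_{cd}$ lies in every $G(c)$. It therefore agrees with $\phi$ on every vertex.

\medskip\noindent\emph{Injectivity.} A mapping class that fixes every vertex also fixes every splitting. Taking $\phi$ to be the identity, we see that this class and the trivial class both lie in $G(c)\cap G(d)$. So they are equal. This proves the Main Theorem.

\section{Proof of the Theorem on Invariant Complexes}\label{torelli}

Let $g\geq5$, and let $\phi\colon\C(X)\to\C(Y)$ be an isomorphism. By a theorem of Johnson \cite{jo}, the Torelli group acts transitively on the nonseparating curves in a given homology class. So $\C(X)$ contains $\Cx$ for some $x$, and any nonseparating curve of $Y$ brings with it all curves homologous to it.

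\paragraph{Links.} \emph{Let $\sigma$ be a vertex or an edge of $\C(X)$. The components of the crossing graph of its link correspond to the components of $S\setminus\sigma$ that contain a curve of $X$.}

Let $Z$ be a component of $S\setminus\sigma$ containing a curve $u\in X$. It has positive genus. If $Z$ is a one-holed torus, any two distinct curves in it cross.

Otherwise, given finitely many curves and essential arcs in $Z$, choose a curve $s$ that bounds a one-holed torus in $Z$ and crosses all of them as well as $u$. The twist $T_s$ lies in the Torelli group, and $T_s^n(u)$ crosses all the given curves and arcs when $n$ is large. This proves the claim. It also shows that the Torelli orbit of $u$ contains a set of curves filling $Z$.

The same statements hold for $Y$.

\paragraph{Bounding Pairs.} \emph{The image of $\Cx$ is $\C_y(S)$ for some $y$.}

Call an edge $\{c,e\}$ \emph{balanced} if the links of $c$ and of $e$ have connected crossing graphs, while the link of $\{c,e\}$ has a crossing graph with more than one component. Isomorphisms preserve this property. A bounding pair with genus at least $2$ on each side is balanced.

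Conversely, every balanced edge is a bounding pair. The union $c\cup e$ separates $S$, so we only need to see that neither curve separates. If $c$ did, all curves of its link would lie on the side containing $e$. Then $e$ would separate that side into two parts containing curves of the link, and the link of $e$ would have disconnected crossing graph.

Now let $c,d$ be vertices of $\Cx$ bounding a two-holed torus. Extend them to a simplex $c,d,e,d'$, in this cyclic order, with regions of genus $1$, $1$, $1$ and $g-4$ between consecutive curves. The edges $\{c,e\}$ and $\{d,d'\}$ are balanced, and $d,d'$ lie on opposite sides of $c\cup e$. Hence the images of both edges are bounding pairs, and $\phi(d),\phi(d')$ lie on opposite sides of $\phi(c)\cup\phi(e)$.

The curve $\phi(d)$ must separate its side, since otherwise some curve would cross it once and miss $\phi(d')$. As it does not separate $S$, it separates $\phi(c)$ from $\phi(e)$ and is homologous to them up to sign.

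Edges such as $\{c,d\}$ connect $\Cx$. So $\phi(\Cx)\subset\C_y(S)$ for some $y$. The same argument for $\phi^{-1}$ gives equality.

\paragraph{The Remaining Curves.} By the Main Theorem, a unique mapping class agrees with $\phi$ on $\Cx$. Composing with its inverse, we may assume that $\phi$ fixes $\Cx$ pointwise. We must show that $\phi$ fixes all of $X$.

Suppose that $\phi$ fixes a Torelli orbit $O$ pointwise, and let $v\in X$ be joined to some $u\in O$ by a nondegenerate edge. The component $Z$ of $S\setminus v$ containing $u$ is not a one-holed torus, so it is filled by curves of $O$. The curve $w=\phi(v)$ is adjacent to all of these, and hence misses the interior of $Z$.

If $w\neq v$, then the component of $S\setminus w$ containing $Z$ also contains $v$ as a nonperipheral curve, and it too is filled by curves of $O$. One of them is adjacent to $w$ and crosses $v$. This is impossible, since $\phi$ fixes it. So $\phi(v)=v$.

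The same argument applies to every curve in the orbit of $v$. Induction along paths of nondegenerate edges proves the first statement of the theorem.

\paragraph{The Hypotheses.} Suppose that $X$ contains $\Cx$ and that $\C(X)$ is disconnected. The component containing $\Cx$ is Torelli-invariant. Act on it by the identity, and act on its complement by a separating twist that moves some curve there. This automorphism is nontrivial and fixes $\Cx$ pointwise, so it does not come from $\Mod(S)$. This proves the second statement.

Degenerate edges cannot be counted toward connectivity. Let $X$ consist of the vertices of $\Cx$ together with the Torelli orbit of the boundary of a one-holed torus containing a vertex. Then $\C(X)$ is $\Cx$ with infinitely many leaves attached at each vertex, and these leaves can be permuted freely.

We have not determined whether the Theorem on Invariant Complexes holds in genus $3$ or $4$.

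\end{document}
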